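\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Redundancy of the Shannon Code for Markov Sources\\
via the Law of Large Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merhav and Szpankowski showed that the average redundancy of the Shannon code,
for a Markov source with positive transition probabilities, follows an explicit
oscillatory formula if certain log--ratios of these probabilities are all
rational, and tends to $1/2$ otherwise. Their proof rests on Fej\'er
approximation and on the spectra of a family of complex matrices. We give a
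short proof that needs neither. Overwriting one three--letter word by another
shifts the self--information of a block by one of the log--ratios, and the law
of large numbers shows that such a shift has asymptotically no effect on its
distribution. Both modes of behavior follow from this observation. The
oscillatory formula is obtained with no exceptional block lengths, as Merhav
and Szpankowski conjectured. The same argument covers all irreducible sources,
periodic or not.
\end{abstract}

\bigskip\noindent
{\bf Index Terms:} Shannon code, average redundancy, Markov sources,
distribution modulo one, law of large numbers.

\section{Introduction}

The Shannon code rounds the self--information of a source block up to an
integer, and so its average redundancy $R_n$, for blocks of length $n$, is less
than one bit. The finer behavior of this quantity, and of its analogues for
other codes, has been studied in detail; see \cite{spa00}, \cite{merhav12},
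\cite{ms} and the monographs \cite{ds17}, \cite{ds23}. For a binary memoryless
source with parameter $p\ne 1/2$, Szpankowski \cite{spa00} found that the
answer depends on the arithmetic nature of $\log_2[(1-p)/p]$. If this number is
irrational, then $R_n\to 1/2$. If it is a reduced fraction with denominator
$M$, then
\begin{equation}
R_n=\frac12+\frac1M\left(\frac12-\langle -Mn\log_2(1-p)\rangle\right)+o(1),
\end{equation}
where $\langle\cdot\rangle$ denotes the fractional part.

Merhav and Szpankowski \cite{ms} carried this dichotomy over to Markov sources
(see also \cite[Section 3.2]{ds17} and \cite[Section 2.2]{ds23}). Their proof
has two halves. In the first, the rounding error is enclosed between continuous
functions, which are approximated by Fej\'er polynomials with parameters tuned
to $n$. In the second, each Fourier term is written through a power of a
complex matrix, whose eigenvalues on the unit circle, and their eigenvectors,
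are found by Perron--Frobenius theory. In the oscillatory mode, the outcome is
a pair of bounds that separate near the discontinuities of the rounding error.
It is conjectured in \cite{ms} that this gap can be removed.

The purpose of this paper is to prove the main theorem of \cite{ms} without
either half. The starting point is that each log--ratio in that theorem is the
change in self--information caused by altering a single letter of the block.
Counting the places where the alteration can be made or undone shows that the
distribution of the self--information is nearly invariant under the
corresponding shift. This invariance gives the distribution function of the
rounding error directly. We use only two facts about finite Markov chains: the
law of large numbers and convergence to the stationary distribution. Since the
argument applies to discontinuous functions, no smoothing is needed, and the
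gap between the bounds never arises.

Section 2 states the result for positive transition matrices, and Section 3
contains its entire proof. Section 4, together with the Appendix, treats
general irreducible sources.

Several ingredients have earlier sources. Exchanging two local patterns and
counting their occurrences is the device behind Kesten's ratio limit theorem
for self--avoiding walks \cite{kesten}. The closest relative of our Lemma 1 is
the exchangeable--pair bound of R\"ollin and Ross \cite[Section 3]{rr} on the
distance between an integer--valued random variable and its translate, whose
proof has the same structure. Identity (\ref{saw}) below is classical in the
theory of uniform distribution; see, e.g., \cite{hecke}. Formula
(\ref{lattice}) and the telescoping sum of Subsection 3.4 both appear in the
informal discussion in \cite[Section 2]{ms}, where the former is obtained by a
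formal manipulation of Fourier series. Ratios of weights of paths of equal
length are familiar from the classification of Markov shifts \cite{krieger},
\cite{ps}, and paths with common endpoints are compared in the local limit
theory of Markov chains \cite{dolsar}. That theory gives much finer information
on additive functionals than we need, and none of it is used here. Our
contribution is the observation that a pattern exchange, together with
(\ref{saw}), is enough to determine the redundancy.

\section{Setting and Main Result for Positive Transition Matrices}

Let $X_1,X_2,\ldots$ be a Markov chain on $\calX=\{1,\ldots,r\}$ with initial
probabilities $p_1,\ldots,p_r$ and an irreducible transition matrix $P$. We
write $p(k|j)$ for the probability of moving from $j$ to $k$, and
$\pi_1,\ldots,\pi_r$ for the stationary probabilities, all of which are
positive. A string $x^n=(x_1,\ldots,x_n)$ has probability
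\begin{equation}
\mu(x^n)=p_{x_1}\prod_{t=2}^n p(x_t|x_{t-1}).
\end{equation}
Logarithms are to the base 2, and $\calI\{\cdot\}$ is the indicator of an
event. Strings of probability zero, and initial states $j$ with $p_j=0$, are
left out of all sums. Put
\begin{equation}
L_n=-\log\mu(X^n),\qquad
\varrho(z)=\lceil z\rceil-z=\langle -z\rangle\in[0,1).
\end{equation}
The Shannon code spends $\lceil L_n\rceil$ bits on $X^n$, so its average
redundancy is $R_n=\bE\varrho(L_n)$.

\begin{theorem}
\label{main}
Suppose that all entries of $P$ are positive, and let
\begin{equation}
\alpha_{jk}=\log\frac{p(j|1)p(j|j)}{p(k|1)p(j|k)},\qquad j,k\in\calX.
\end{equation}
(a) If some $\alpha_{jk}$ is irrational, then $R_n=\frac12+o(1)$.\\
(b) If all $\alpha_{jk}$ are rational, let $M$ be their least common
denominator, and let
\begin{align}
\zeta_{jk}(n)&=M[-(n-1)\log p(1|1)+\log p(j|1)-\log p(k|1)-\log p_j],
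\label{zeta}\\
\Omega_n&=\frac12\left(1-\frac1M\right)
+\frac1M\sum_{j,k}p_j\pi_k\,\varrho[\zeta_{jk}(n)].
\end{align}
Then $R_n=\Omega_n+o(1)$.
\end{theorem}

\noindent
{\bf Discussion.} Part (a) is Theorem 1(a) of \cite{ms}. Theorem 1(b) of
\cite{ms} asserts that, for some positive sequence $\xi_n\to0$ depending only
on the source,
\begin{equation}
\label{old}
|R_n-\Omega_n|\le\frac1M\sum_{j,k}p_j\pi_k\,
\calI\{\varrho[\zeta_{jk}(n)]\notin(\xi_n,1-\xi_n)\}+o(1).
\end{equation}
The sum is non--negative, so part (b) above implies (\ref{old}) for every
choice of $\xi_n$. Part (b) is the statement conjectured in the discussion that
follows that theorem.

\medskip\noindent
{\bf Example 1.} Take a binary source with $p_1=p_2=1/2$ that changes state
with probability $\epsilon\in(0,1)$ at each step. The only log--ratio that can
differ from zero is $\alpha=\alpha_{12}=2\log[(1-\epsilon)/\epsilon]$. It is
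the cost, in bits, of the two changes of state created by overwriting $111$
with $121$. If $\alpha$ is irrational, then $R_n\to1/2$. If $\alpha$ has
denominator $M$, then with $z_n=-M(n-1)\log(1-\epsilon)$,
\begin{equation}
R_n=\frac12\left(1-\frac1M\right)
+\frac{\varrho(z_n)+\varrho(z_n+M\alpha/2)}{2M}+o(1).
\end{equation}

\section{Proof of Theorem~\ref{main}}

\subsection{Outline and Preliminaries}

We first find shifts of $L_n$ that asymptotically preserve its distribution
(Lemma~\ref{swap}), and then read off $R_n$ from these shifts
(Lemma~\ref{read}). Both lemmas hold for every irreducible $P$. Positivity is
used only in Subsection 3.4.

For a word $u=(u_1,\ldots,u_\ell)$, let
\begin{equation}
q(u)=\prod_{t=2}^{\ell}p(u_t|u_{t-1}),\qquad \pi(u)=\pi_{u_1}q(u).
\end{equation}
We call $u$ a {\it path} if $q(u)>0$. Two paths are {\it parallel} if they have
the same length, the same first letter and the same last letter. Let $I_t(u)$
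be the indicator of the event $(X_t,\ldots,X_{t+\ell-1})=u$, and let
$F_n(u)=\frac1n\sum_{t=1}^{n-\ell+1}I_t(u)$ be the frequency of $u$ in $X^n$.
The following two textbook facts hold for any initial distribution.
\begin{itemize}
\item[(F1)] {\it Law of large numbers.} For every path $u$,
$\bE|F_n(u)-\pi(u)|\to0$. This is the ergodic theorem
\cite[Theorem 1.10.2]{norris}, together with bounded convergence, for the chain
$(X_t,\ldots,X_{t+\ell-1})$, which is irreducible on the paths of length
$\ell$.
\item[(F2)] {\it Convergence to equilibrium.} If $P$ is also aperiodic, in
particular if it is positive, then $\Pr\{X_1=j,X_n=k\}\to p_j\pi_k$
\cite[Theorem 1.8.3]{norris}.
\end{itemize}

\subsection{Shifts of the Self--Information}

Let $G$ be the set of real numbers $h$ such that
\begin{equation}
\label{G}
\bE f(L_n+h)-\bE f(L_n)\to0
\quad\mbox{for every bounded $f:\R\to\R$ of period 1.}
\end{equation}
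The expectations are finite sums, and no regularity is required of $f$. Clearly
$1\in G$. If $g,h\in G$, then (\ref{G}), applied to $f(\cdot-h)$, shows that
both $\bE f(L_n+g-h)$ and $\bE f(L_n)$ are within $o(1)$ of $\bE f(L_n-h)$.
Hence $g-h\in G$, and $G$ is an additive group.

\begin{lemma}
\label{swap}
If $u$ and $v$ are parallel paths, then $h=\log[q(u)/q(v)]$ belongs to $G$.
\end{lemma}

\begin{proof}
Fix a position $t$. Overwriting $u$ by $v$ is a bijection from the strings
$x^n$ that contain $u$ at position $t$ onto those that contain $v$ there. The
end letters of the word do not change, so this map multiplies $\mu(x^n)$ by
$q(v)/q(u)=\pi(v)/\pi(u)$, and thus adds $h$ to $-\log\mu(x^n)$. Therefore
\[
\bE\{f(L_n)I_t(v)\}=\frac{\pi(v)}{\pi(u)}\,\bE\{f(L_n+h)I_t(u)\}.
\]
Summing over $t$ and dividing by $n\pi(v)$ gives
\begin{equation}
\bE\left\{f(L_n)\frac{F_n(v)}{\pi(v)}\right\}
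=\bE\left\{f(L_n+h)\frac{F_n(u)}{\pi(u)}\right\}.
\end{equation}
By (F1) and the boundedness of $f$, replacing the two fractions by 1 changes
each side by $o(1)$.
\end{proof}

\subsection{From Shifts to the Redundancy}

\begin{lemma}
\label{read}
(a) If $G$ is dense in $\R$, then $R_n\to1/2$.\\
(b) If $1/M\in G$ for a positive integer $M$, then
\begin{equation}
\label{lattice}
R_n=\frac12\left(1-\frac1M\right)+\frac1M\bE\varrho(ML_n)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For all real $z$ and $0\le h\le1$,
\begin{equation}
\label{saw}
\varrho(z+h)=\varrho(z)-h+\calI\{\varrho(z)<h\},
\end{equation}
because the two sides agree modulo 1 and both lie in $[0,1)$. Write
$Y_n=\varrho(L_n)$. Setting $z=L_n$, taking expectations, and using (\ref{G})
with $f=\varrho$, we get
\begin{equation}
\label{cdf}
\Pr\{Y_n<h\}\to h\qquad\mbox{for every } h\in G\cap[0,1].
\end{equation}

(a) The left side of (\ref{cdf}) is monotone in $h$, so if $G$ is dense, the
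convergence holds for all $h\in[0,1]$. By bounded convergence,
$R_n=\int_0^1\Pr\{Y_n\ge h\}\,\mathrm{d}h\to1/2$.

(b) By (\ref{cdf}) at $h=0,1/M,\ldots,1$, the integer part of $MY_n$ takes each
of the values $0,1,\ldots,M-1$ with probability tending to $1/M$. The
fractional part of $MY_n=M\lceil L_n\rceil-ML_n$ is $\varrho(ML_n)$. Adding the
means of the two parts gives $MR_n=(M-1)/2+\bE\varrho(ML_n)+o(1)$.
\end{proof}

\subsection{The Convergent and Oscillatory Modes}

Now let $P$ be positive. The words $u=(1,j,j)$ and $v=(1,k,j)$ are parallel
paths with $\log[q(u)/q(v)]=\alpha_{jk}$. By Lemma~\ref{swap}, every
$\alpha_{jk}$ lies in $G$.

If some $\alpha_{jk}$ is irrational, then $G$, which also contains 1, is not
cyclic. A subgroup of $\R$ is either cyclic or dense, so Lemma~\ref{read}(a)
gives part (a) of the theorem.

If all $\alpha_{jk}$ are rational, then the integers $M$ and $\{M\alpha_{jk}\}$
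have greatest common divisor 1, by the minimality of $M$. Thus $1/M$ is an
integer combination of 1 and $\{\alpha_{jk}\}$, so $1/M\in G$ and
(\ref{lattice}) holds. To evaluate $\bE\varrho(ML_n)$, note that by the
definition of $\alpha_{jk}$,
\begin{equation}
-\log p(j|k)=-\log p(1|1)+\log p(k|1)-\log p(j|1)+(\alpha_{jk}-\alpha_{j1}).
\end{equation}
Put $(k,j)=(X_{t-1},X_t)$, sum over $t=2,\ldots,n$, add $-\log p_{X_1}$, and
multiply by $M$. The two middle terms telescope and the last contributes an
integer, so $ML_n\equiv\zeta_{X_1X_n}(n)\pmod 1$. By (F2),
\begin{equation}
\bE\varrho(ML_n)=\sum_{j,k}\Pr\{X_1=j,X_n=k\}\,\varrho[\zeta_{jk}(n)]
=\sum_{j,k}p_j\pi_k\,\varrho[\zeta_{jk}(n)]+o(1).
\end{equation}
Substitution in (\ref{lattice}) gives $R_n=\Omega_n+o(1)$, which is part (b).
\qed

\section{Extensions}

\subsection{Irreducible Markov Sources}

When $P$ has zero entries, the three--letter words used above need not be
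paths, and we use all parallel pairs instead. Let
\begin{equation}
\calA=\{\log[q(u)/q(v)]:\ \mbox{$u$ and $v$ are parallel paths}\}.
\end{equation}
In \cite[Section 4]{ms}, the two modes are distinguished by means of the matrix
$A_m$ whose $(j,k)$ entry is $p(k|j)e^{-2\pi im\log p(k|j)}$, or zero if
$p(k|j)=0$. The next lemma, proved in the Appendix, translates between the two
descriptions. Its third condition serves only for the comparison with
\cite{ms}.

\begin{lemma}
\label{equiv}
For an irreducible $P$ and a positive integer $m$, the following are
equivalent.
\begin{itemize}
\item[(i)] $mh$ is an integer for every $h\in\calA$.
\item[(ii)] There are real numbers $s,w_1,\ldots,w_r$ such that
\begin{equation}
\label{cob}
-m\log p(k|j)\equiv s+w_j-w_k\pmod 1\qquad\mbox{whenever } p(k|j)>0.
\end{equation}
\item[(iii)] $A_m$ has spectral radius 1.
\end{itemize}
In that case, one may take $2\pi s$ to be the argument of any eigenvalue of
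$A_m$ of modulus 1, and $2\pi w_j$ to be the argument of the $j$--th component
of an associated right eigenvector.
\end{lemma}

\begin{theorem}
\label{ext}
Let $P$ be irreducible.\\
(a) If no positive integer satisfies the conditions of Lemma~\ref{equiv}, then
$R_n=\frac12+o(1)$.\\
(b) Otherwise, let $M$ be the least such integer, let $s,w_1,\ldots,w_r$
satisfy (\ref{cob}) with $m=M$, and let
\begin{equation}
\label{zeta2}
\zeta_{jk}(n)=(n-1)s+w_j-w_k-M\log p_j.
\end{equation}
Then
\begin{equation}
\label{general}
R_n=\frac12\left(1-\frac1M\right)
+\frac1M\sum_{j,k}\Pr\{X_1=j,X_n=k\}\,\varrho[\zeta_{jk}(n)]+o(1).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{swap}, $\calA\subset G$. If $G$ is not dense, it is a cyclic
group containing 1, so $G=\frac1m\Z$ for some positive integer $m$, and this
$m$ satisfies (i). Part (a) therefore follows from Lemma~\ref{read}(a). In part
(b), the integers $M$ and $\{Mh:h\in\calA\}$ have greatest common divisor 1 by
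minimality, so $1/M\in G$ as before. Summing (\ref{cob}) along $X^n$ gives
$ML_n\equiv\zeta_{X_1X_n}(n)\pmod1$, and (\ref{lattice}) becomes
(\ref{general}).
\end{proof}

\subsection{Aperiodic and Periodic Sources}

The period affects only the weights in (\ref{general}). For an aperiodic
source, (F2) replaces them by $p_j\pi_k$, and we obtain Theorem 2 of \cite{ms},
again without the indicator terms.\footnote{In the arXiv version of \cite{ms},
the factor $M$ in (\ref{zeta2}) also multiplies $s$, $w_j$ and $w_k$. When
these numbers are read from $A_M$, they already contain that factor. For
instance, a positive $P$ has $s\equiv-M\log p(1|1)$, so (\ref{zeta2}) is the
normalization that agrees with (\ref{zeta}).}

For a source of period $d$, number the cyclic classes so that each transition
raises the class number by 1 modulo $d$, and let $\kappa(j)$ be the number of
the class of $j$. The periodic form of (F2)
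\cite[Theorems 1.8.4 and 1.8.5]{norris} is
\begin{equation}
\Pr\{X_1=j,X_n=k\}
=d\,p_j\pi_k\,\calI\{\kappa(k)-\kappa(j)\equiv n-1\ (\mathrm{mod}\ d)\}+o(1),
\end{equation}
which makes (\ref{general}) explicit. The result differs from the expression
outlined in \cite[Subsection 4.2]{ms}, where the phases of the $d$--th roots of
unity enter the argument of $\varrho$. The next example shows that the change
is needed.

\medskip\noindent
{\bf Example 2.} Let $r=3$, $p_1=1$, $p(2|1)=1/3$, $p(3|1)=2/3$ and
$p(1|2)=p(1|3)=1$. Here $d=2$ and $M=1$, and (\ref{cob}) holds with
$s=w_1=\frac12\log\frac32$ and $w_2=w_3=0$. For even $n$, the main term of
(\ref{general}) is $\varrho(ns)$. This is the exact value of $R_n$, since every
possible string has probability $3^{-n/2}$ times a power of 2. For the same
$n$, the main term in \cite[Subsection 4.2]{ms} is
\[
\tfrac12\left\{\varrho[(n-1)s]+\varrho[ns]
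+\varrho[(n-1)s+\tfrac12]-\varrho[ns+\tfrac12]\right\}.
\]
Modulo $1/2$, this equals $R_n+s$, where $s\approx0.29$.

\section*{Appendix}

We prove Lemma~\ref{equiv}. The arguments are standard: compare \cite{ps} for
the equivalence of (i) and (ii), while that of (ii) and (iii) is the case of
Wielandt's theorem used in \cite{ms}. All congruences are modulo 1.

\medskip\noindent
(ii)$\Rightarrow$(i). Summing (\ref{cob}) along two parallel paths gives the
same right side for both.

\medskip\noindent
(i)$\Rightarrow$(ii). For a path $u$, let $c(u)=-m\log q(u)$, and let $|u|$ be
its number of transitions. Both quantities add when paths are joined end to
start. Call a path from state 1 to itself a loop, and let $d$ be the period of
$P$. Every large multiple of $d$ is the number of transitions of some loop, so
there are loops $a,b$ with $|b|=|a|+d$. Put $s=[c(b)-c(a)]/d$. Any loop $u$ has
$|u|=gd$ for an integer $g\ge0$, and $u$ followed by $g$ copies of $a$ is
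parallel to $g$ copies of $b$. By (i),
\[
c(u)\equiv g[c(b)-c(a)]=s|u|.
\]
Thus $c(u)-s|u|$ is an integer for every loop. For each state $j$, choose a
path $v_j$ from $j$ to 1, and set $w_j=c(v_j)-s|v_j|$. If $p(k|j)>0$, a fixed
path from 1 to $j$ can be closed to a loop either by $v_j$, or by the
transition to $k$ followed by $v_k$. Comparing the two loops gives
$w_j\equiv-m\log p(k|j)-s+w_k$, which is (\ref{cob}).

\medskip\noindent
(ii)$\Rightarrow$(iii). The vector with components $e^{2\pi iw_j}$ is a right
eigenvector of $A_m$ with eigenvalue $e^{2\pi is}$. No eigenvalue has larger
modulus, since the moduli of the entries in each row of $A_m$ sum to 1.

\medskip\noindent
(iii)$\Rightarrow$(ii). Let $A_my=e^{2\pi is}y$, with $s$ real and
$\max_j|y_j|=1$. If $|y_j|=1$, then
\[
e^{2\pi is}y_j=\sum_{k:\,p(k|j)>0}p(k|j)\,e^{-2\pi im\log p(k|j)}y_k
\]
expresses a point of the unit circle as a convex combination of points of the
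closed unit disk. Hence $e^{-2\pi im\log p(k|j)}y_k=e^{2\pi is}y_j$, and in
particular $|y_k|=1$, whenever $p(k|j)>0$. By irreducibility, this applies to
every $j$. Writing $y_j=e^{2\pi iw_j}$ gives (\ref{cob}), and also the last
assertion of the lemma. \qed

\end{document}
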